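\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\Large\bf Random Attractors for the Stochastic Benjamin-Bona-Mahony
Equation without Damping or Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous stochastic Benjamin-Bona-Mahony equation on the real line
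and on a three-dimensional channel with Neumann boundary condition. There is no
damping term and the Poincar\'e inequality fails. For every positive viscosity and
localized forcing of any size, the equation is shown to have a compact random
attractor in a weighted Sobolev space. The attractor consists of the complete
trajectories which obey a radiation condition, and its tails need not be small.
We also bound solutions with non-decaying initial data uniformly in space and time.
The estimates come from the nonlinearity, through a comparison with a
Hamilton-Jacobi equation whose errors are summable over all scales.
\end{abstract}

{\bf Key words.} Stochastic Benjamin-Bona-Mahony equation, random attractor,
unbounded domain, radiation condition, Lipschitz truncation.

{\bf MSC 2020.} Primary 60H15. Secondary 35B41, 35Q53, 37L55.

\section{Introduction}

We study the long-term dynamics of the stochastic Benjamin-Bona-Mahony (BBM)
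equation when the linear part provides no uniform rate of decay. Let
$D\subset\R^2$ be a bounded connected Lipschitz domain, let $Q=D\times\R$, and
denote by $x$ the coordinate along the axis of $Q$. The problem is
\be\label{ue}
du-d(\De u)-\nu\De u\,dt+\tfrac12(u^2)_x\,dt=g\,dt+h\,dW \ \mbox{ in } Q,
\qquad \frac{\partial u}{\partial \mathbf n}=0 \ \mbox{ on } \partial Q,
\ee
where $\nu>0$, $g$ and $h$ are functions on $Q$ which decay at infinity, and $W$ is
a two-sided real Wiener process. A flux $au+\frac12u^2$ is reduced to the one above
by taking $u+a$ as the unknown. For data which depend on $x$ only, \eqref{ue} is
the long wave model of \cite{bbm} on the real line, with viscosity and forcing.

Random attractors go back to \cite{cf,fs}. On unbounded domains they were
constructed in \cite{blw} for reaction-diffusion equations, and by Wang \cite{wan2}
for the BBM equation on $Q$ with Dirichlet boundary condition, using the
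tail estimates of \cite{wan1}. For deterministic BBM and KdV-Burgers equations on the whole
space, see \cite{aatw,sta,ssw}. Each of these papers has at its disposal either the
Poincar\'e inequality or a damping term $\lambda u$. The energy inequality then
gives an absorbing set, and a localized version of it shows that the tails of
solutions are small.

Both steps break down for \eqref{ue}. The dissipation $\nu\|\nabla u\|^2$ does not
control the energy. If the flux is removed, $h=0$ and $\int_Qg\ne0$, then the
solution starting from zero grows locally like $\sqrt t$, as for the heat equation.
Thus any bound must use the nonlinear term, which cancels in the energy
identity. Pullback attraction and stationary solutions on the line without damping
have been studied for the Burgers equation and for scalar viscous conservation laws
\cite{bak,bck,ddglr,dgr,hk}. Those results rest on a comparison principle or a
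representation formula, and the BBM equation has neither. For its wave-maker
problem on a half-line, bounds which grow algebraically in time were obtained in
\cite{bw}. For the Kuramoto-Sivashinsky equation on the line, a bound by a power of
$\log t$ was recently proved in \cite{lkqz}. We do not know of an earlier
uniform bound or attractor for \eqref{ue} with large data and forcing, even when
$h=0$.

Our main result, Theorem \ref{main}, gives both. For each $U\ge0$, we consider the
random sets whose energy density is bounded at large scales and whose mean
velocity toward the origin is asymptotically at most $U$. The second requirement is
a radiation condition, and it places no restriction on outgoing waves. We prove
that this collection has a unique compact random attractor. The theorem also shows
that data bounded in the uniformly local $H^1$ norm produce solutions bounded in
that norm for all times, in the pullback sense, and that there is an invariant
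measure. No smallness is assumed. If $\int_Qg\neq0$, then the trajectories on the
attractor have positive mean energy density (Proposition \ref{tails}), so
solutions which do not decay cannot be avoided.

The proof works with a primitive $S$ of the solution. In a space-time box of size
$\tau$, this function approximately solves $S_t+\frac12S_x^2=0$. We show that it
obeys the Hopf-Lax formula away from the origin, with a relative error which is a
negative power of $\tau$. The errors are summable along a geometric sequence of
boxes, so the bound on the inflow passes from the scale of the initial time down
to a fixed scale. At each scale, the bound on the inflow improves the bound on the
energy, which is what the next scale requires. The main obstacle is dispersion.
The energy in a box is of order $\tau$, which allows solitary waves of amplitude
$\sqrt\tau$. In the natural $L^4$ estimate these produce an error as large as
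the main term. We therefore work in $L^q$ with $q$ slightly less than four.

Several ideas are taken from earlier work. That one entropy inequality selects the
entropy solution of the Burgers equation is due to Panov \cite{pan} and
De Lellis, Otto and Westdickenberg \cite{dow}. We use the div-curl structure and the
touching argument of \cite{dow}. The comparison with the inviscid equation as a
source of a priori bounds appears in Giacomelli and Otto \cite{go}.
Estimating below the natural exponent by Lipschitz truncation is a method of Lewis
\cite{lew}. Velocities of Hopf-Lax minimizers are estimated scale by scale in
\cite{kks,lkqz}, where the errors are not summable and logarithms appear.

Section 2 recalls the notion of a random attractor and proves the $L^q$ inequality.
In Section 3 we derive two local balance laws and construct the random dynamical
system. Section 4 contains the uniform estimates, and Section 5 the existence and
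the properties of the attractors.

We normalize the measure on $D$ so that $|D|=1$, and write $(\cdot,\cdot)$ for the
inner product of $L^2(Q)$. Let $Q_r=D\times(-r,r)$, and let $\mathbf e$ be the unit
vector along the axis. The set $D\times(x-\frac12,x+\frac12)$ is called the cell at
$x$, and $\av f(x)$ is the integral of $f$ over it. The letter $c$ denotes
deterministic positive constants which depend only on the equation. A subscript, as in
$c_K$, indicates a further dependence. The dependence of constants $C$ is stated
where they occur.

\section{Preliminaries}

In this section we fix the terminology (see \cite{arn,cf,fs}) and prove two
inequalities which do not refer to \eqref{ue}. Let $X$ be a separable Hilbert space,
and let $(\theta_t)_{t\in\R}$ be a measurable group of measure preserving maps of a
probability space $(\Omega,\mathcal F,\PP)$.

\begin{defn}
A continuous random dynamical system is a measurable map
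$\Phi:\R^+\times\Omega\times X\to X$, continuous in its last variable, such that
$\Phi(0,\omega,\cdot)$ is the identity and
$\Phi(t+t',\omega,\cdot)=\Phi(t,\theta_{t'}\omega,\cdot)\circ\Phi(t',\omega,\cdot)$.
\end{defn}

\begin{defn}
Let $\D$ be a collection of families $\{B(\omega)\}_{\omega\in\Omega}$ of nonempty
subsets of $X$. A family $\A\in\D$ is a $\D$-random attractor if
$\omega\mapsto\mathrm{dist}(u,\A(\omega))$ is measurable for the completion of
$\mathcal F$ for each $u\in X$ and, for a.e.\ $\omega$, the set $\A(\omega)$ is compact,
$\Phi(t,\omega,\A(\omega))=\A(\theta_t\omega)$ for $t\ge0$, and
$$
\lim_{t\to\infty}\ \sup_{u\in B(\theta_{-t}\omega)}
\mathrm{dist}\big(\Phi(t,\theta_{-t}\omega,u),\A(\omega)\big)=0 .
$$
Here $B\in\D$ is arbitrary, and the exceptional set may depend on $B$.
\end{defn}

The first inequality is a standard anisotropic version of Morrey's inequality.

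\begin{lem}\label{morrey}
Let $p>3$, and let $\zeta(t,x)$ be Lipschitz on a rectangle $\mathcal R$ with sides
$\tau$ in $t$ and $\lambda$ in $x$. Then
$$
\osc_{\mathcal R}\zeta\le c_p\lambda\Big(\frac1{\tau\lambda}\iint_{\mathcal R}|\zeta_x|^p\Big)^{1/p}
+c_p\tau\Big(\frac1{\tau\lambda}\iint_{\mathcal R}|\zeta_t|^{p/2}\Big)^{2/p}.
$$
\end{lem}

\begin{proof}
By scaling, let $\tau=\lambda=1$. Take nested rectangles in $\mathcal R$ with sides
$4^{-j}$ and $2^{-j}$ which shrink to a given point. By the Poincar\'e and H\"older
inequalities, consecutive means of $\zeta$ differ by at most
$c2^{-j}8^{j/p}\|\zeta_x\|_p+c4^{-j}8^{2j/p}\|\zeta_t\|_{p/2}$. This is summable for $p>3$.
\end{proof}

The second one is modeled on the case $\zeta_x=-w$, $\zeta_t=E=\frac12w^2$,
$J=\frac13w^3$, in which $-(\zeta_tE+\zeta_xJ)=\frac1{12}w^4$.

\begin{prop}\label{trunc}
There are absolute constants $q\in(3,4)$ and $C$ with the following property. On a
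strip $\Sigma=[t_0,t_1]\times\R$, let $\zeta\ge0$ be Lipschitz with compact support.
Let $w,J$ and $b,s,E\ge0$ be locally bounded, with $E$ continuous and
$E_t+J_x\le s$ in the sense of distributions. Put $n=1+|w|+b$, and assume that
a.e.\ on $O=\{\zeta>0\}$,
\be\label{hyp}
|\zeta_x+w|\le b,\quad -n^2\le\zeta_t\le\tfrac12w^2+bn,\quad
|E-\tfrac12w^2|\le bn,\quad |J-\tfrac13w^3|\le bn^2 .
\ee
Then, with $\Theta(w)=\min\{w^4,|w|^q\}$,
$$
\iint_O\Theta(w)\le C\iint_O(b+b^q)+CI,\qquad
I=\iint_\Sigma\zeta s+\int_\R(\zeta E)(t_0,x)\,dx .
$$
\end{prop}

\begin{proof}
Let $q=4-\delta$ with $0<\delta\le\frac14$. The constants $C$ below are absolute
and do not depend on $\delta$. Put $F=(|w|+b)1_O$. Let $N(t,x)$ be the supremum of
$(|\mathcal R|^{-1}\iint_{\mathcal R}F^{7/2})^{2/7}$ over the closed rectangles
$\mathcal R\ni(t,x)$ with sides parallel to the axes. Then $F\le N$ a.e. The
maximal operator over such rectangles is dominated by the composition of two
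one-dimensional Hardy-Littlewood operators. Hence it is bounded on $L^{2q/7}$,
uniformly in our range of $q$. Applying this to $F1_{\{F>1/2\}}$, we get
\be\label{max}
\iint_{N>1}N^q\le C\iint_{F>1/2}F^q\le C\iint_O(\Theta(w)+b^q).
\ee

For $k\ge1$ and a large absolute constant $L$, define
$$
\zeta^k(t,x)=\inf_{(t',x')\in\Sigma}\big\{\zeta(t',x')+Lk\lambda\big\},
\qquad \lambda=|x-x'|+k|t-t'| .
$$
Then $0\le\zeta^k\le\zeta$, $|\zeta^k_x|\le Lk$ and $|\zeta^k_t|\le Lk^2$. The points
$(t,x)$ and $(t',x')$ lie in a rectangle in $\Sigma$ with sides
$\min\{\lambda/k,t_1-t_0\}$ and $\lambda$. We have $|\zeta_x|\le F$ and
$|\zeta_t|\le2(1+F)^2$ a.e. So if $N(t,x)\le k$, Lemma \ref{morrey} with
$p=\frac72$ gives $|\zeta(t,x)-\zeta(t',x')|\le Ck\lambda$. For $L\ge C$ it follows that
$\zeta^k=\zeta$ on $\{N\le k\}$, and the gradients agree a.e.\ on this set.

Testing $E_t+J_x\le s$ with $\zeta^k$ gives $-\iint(\zeta^k_tE+\zeta^k_xJ)\le I$.
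Outside $O$ the integrand vanishes a.e. By \eqref{hyp} and $E\ge0$,
$$
-(\zeta^k_tE+\zeta^k_xJ)\ge
\begin{cases}\frac1{12}w^4-Cbn^3&\mbox{on } O\cap\{N\le k\},\\
-CkN^3&\mbox{on } O\cap\{N>k\}.\end{cases}
$$
We insert this, multiply by $\delta k^{-1-\delta}$ and integrate over $k\ge1$. With
$N_1=\max\{N,1\}$, which is at least $n/2$ on $O$, we obtain
\be\label{tr1}
\iint_Ow^4N_1^{-\delta}\le C\iint_Obn^{q-1}+C\delta\iint_{N>1}N^q+CI .
\ee
By separating the cases $|w|\ge\delta N$ and $|w|<\delta N$ and using
$\delta^{-\delta}\le2$, we see that
$\Theta(w)\le2w^4N_1^{-\delta}+\delta N^q1_{\{N>1\}}$. Young's inequality gives
$bn^{q-1}\le\ve\Theta(w)+C(\ve)(b+b^q)$ for every $\ve>0$. Hence
\eqref{max} and \eqref{tr1} imply
$$
\iint_O\Theta(w)\le\Big(\frac14+C\delta\Big)\iint_O\Theta(w)+C\iint_O(b+b^q)+CI .
$$
It remains to fix $\delta$ with $C\delta\le\frac14$.
\end{proof}

The exponent $q$ keeps this value for the rest of the paper.

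\section{Stochastic Benjamin-Bona-Mahony equations}

In this section we solve \eqref{ue} for data which need not decay. We assume that,
for some $\sigma\in(0,1]$,
\be\label{gh}
\int_Q(1+|x|)^{1+\sigma}(g^2+h^2)<\infty .
\ee
The phase space $X$ and the uniformly local space $H^1_b\subset X$ are defined by the norms
$$
\|u\|_X^2=\int_Q\frac{u^2+|\nabla u|^2}{1+x^2},\qquad
\|u\|_{H^1_b}^2=\sup_{x\in\R}\av{u^2+|\nabla u|^2}(x).
$$

We write $\xi=(I-\De)^{-1}(f+\nabla\cdot F)$ if
$(\xi,\varphi)+(\nabla\xi,\nabla\varphi)=(f,\varphi)-(F,\nabla\varphi)$ for all
$\varphi\in H^1(Q)$ with bounded support. If $\phi(x)>0$ and $|\phi'|\le\phi$, then
testing with $\phi\xi$ gives
\be\label{res}
\int_Q\phi(\xi^2+|\nabla\xi|^2)\le c\int_Q\phi(f^2+|F|^2).
\ee
In particular, $(I-\De)^{-1}$ extends to data which are square integrable with weight
$e^{-|x|}$. We denote the $H^1$ norm with this weight by $\|\cdot\|_*$.

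Let $\PP$ be the Wiener measure on $\{\omega\in C(\R):\omega(0)=0\}$, and
$\theta_t\omega=\omega(\cdot+t)-\omega(t)$. A solution along $\omega$ is a continuous
function $u$ from an interval to $X$ such that
\be\label{int}
u(t)=u(t_0)+(\omega(t)-\omega(t_0))\psi
+\int_{t_0}^t(I-\De)^{-1}\big(g+\nabla\cdot(\nu\nabla u-\tfrac12u^2\mathbf e)\big)\,dt',
\ee
where $\psi=(I-\De)^{-1}h$.

The usual way to remove the noise is to subtract an Ornstein-Uhlenbeck process.
We subtract a bounded process instead, which avoids a logarithmic loss. Let
$\ell(\omega)=1+[\omega]_{C^{1/3}[0,2]}$, where brackets denote the H\"older seminorm.
Let $\Omega$ be the set of locally $\frac13$-H\"older paths for which
$\tau^{-1}\int_{-\tau}^0\ell(\theta_t\omega)^{12}dt$ tends to the expectation of
$\ell^{12}$ as $\tau\to\infty$. This set is Borel and invariant, and it has full
measure by the ergodic theorem. Given $\omega\in\Omega$, divide each interval
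$[j,j+1]$ into $1+\lfloor[\omega]^3_{C^{1/3}[j,j+1]}\rfloor$ equal parts, and let
$\tilde\omega$ be the piecewise linear interpolation of $\omega$. The oscillation of
$\omega$ on each part is at most one. Hence $|\tilde\omega'|\le\ell(\theta_t\omega)^3$
on $[j,j+1]$ for every $t\in[j-1,j]$. With $\mu=1+|\tilde\omega'|$, there is
$r_0(\omega)\ge16$ such that
\be\label{mu}
|\omega-\tilde\omega|\le1,\qquad \int_{-r}^0\mu^4\,dt\le cr\quad\mbox{for } r\ge r_0(\omega).
\ee

Put $z=(\omega-\tilde\omega)\psi$ and $v=u-z$. Then
\be\label{ve}
v_t=(I-\De)^{-1}\big(f+\nabla\cdot(\nu\nabla v+Z-\tfrac12v^2\mathbf e)\big),
\ee
where $f=g+\tilde\omega'h$ and $Z=\nu\nabla z-(zv+\frac12z^2)\mathbf e$. Let
$\Pi=(\nabla v_t+\nu\nabla v+Z)\cdot\mathbf e$. The densities and fluxes of mass and
energy are
$$
m=\av v,\quad P=\av{\tfrac12v^2-\Pi},\quad
E=\tfrac12\av{v^2+|\nabla v|^2},\quad J=\av{\tfrac13v^3-v\Pi}.
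$$
Writing $y$ for the axial variable of integration, we measure the local sizes of the
gradient and of the forcing by
$$
G(t,x)^2=\int_Qe^{-|x-y|/4}|\nabla v|^2,\qquad
\gamma(x)^2=\int_Qe^{-|x-y|/4}(g^2+h^2+\psi^2+|\nabla\psi|^2),
$$
and we put
$$
b=G+\mu\gamma,\qquad n=1+|m|+b .
$$
Note that $|G_x|\le G/8$ and $|\gamma'|\le\gamma/8$, and that
$\frac12m^2\le E\le\frac12m^2+cG^2$ by the Poincar\'e-Wirtinger inequality on a cell.
By \eqref{gh} and \eqref{res}, the function $(1+|x|)^{1+\sigma}\gamma^2$ is integrable. Hence
\be\label{gam}
\gamma\le c,\qquad\int_{|x|\ge r}\gamma\,dx\le c(1+r)^{-\sigma/2}\quad\mbox{for } r\ge0 .
\ee

\begin{lem}\label{bal}
Assume \eqref{gh}. Every solution satisfies
\be\label{laws}
m_t+P_x=\av f,\qquad E_t+J_x+\tfrac\nu2\av{|\nabla v|^2}\le s,
\ee
where $s=c\gamma(\mu^2+\av{v^2})$ and $|\av f|\le c\mu\gamma\le s$. Moreover,
\be\label{const}
|E-\tfrac12m^2|+|P-\tfrac12m^2|\le cbn,\qquad|J-\tfrac13m^3|\le cbn^2 .
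\ee
\end{lem}

\begin{proof}
Test \eqref{ve} with functions of $x$, and with their products with $v$. This gives
the first equation in \eqref{laws} and
$E_t+J_x+\nu\av{|\nabla v|^2}=\av{fv-Z\cdot\nabla v}$. On the cell at $x$ we have
$$
\|f\|_2\le c\mu\gamma,\qquad
\|Z\|_2\le c\gamma(1+\|v\|_3)\le c\gamma\big(1+\|v\|_2^{1/2}\|v\|_{H^1}^{1/2}\big).
$$
Since $\gamma$ is bounded, Young's inequality completes the proof of \eqref{laws}.

Now fix $(t,x)$, and let $m,G,b,n$ denote the values at this point. On the cell at
$x+j$, the $H^1$ norm of $v-m$ is at most $c(1+|j|)e^{|j|/8}G$. By the embedding
$H^1\subset L^4$, the $L^2$ norms of $f$, $\nabla v$, $Z$ and $v^2-m^2$ on that cell
are at most $c(1+|j|)^2e^{|j|/4}bn$. Replacing $v^2$ by $v^2-m^2$ does not change
\eqref{ve}. So \eqref{res} with weight $e^{-|x-y|}$ gives $\av{\Pi^2}^{1/2}\le cbn$.
Since $\av{v-m}=0$ at $x$, we also have
$|\av{v^3}-m^3|\le c(|m|G^2+G^3)$, and \eqref{const} follows.
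\end{proof}

\begin{lem}\label{wp}
Assume \eqref{gh}, and let $\omega\in\Omega$ and $t_0<t_1$. For each $u(t_0)\in X$
there is a unique solution in $C([t_0,t_1];X)$, and it depends continuously on
$u(t_0)$. If $u(t_0)\in H^1(Q)$, then $u\in C([t_0,t_1];H^1(Q))$.
\end{lem}

\begin{proof}
In $H^1(Q)$, \eqref{ve} is an ordinary differential equation whose right-hand side is
Lipschitz on bounded sets. Its solutions are global by \eqref{laws} and Gronwall's lemma.

For a solution in $X$ and $R\ge8$, let $\varrho=(R^2+x^2)^{-1}$ and
$Y_R=\int\varrho E\,dx$. Both the integral and the supremum of $\varrho(m^2+G^2)$
are at most $cY_R$. Since $|\varrho'|\le2\varrho^{3/2}$ and
$|J|\le c(\mu^3+|m|^3+G^3)$, we get from \eqref{laws} that
$$
Y_R'\le c\big(Y_R+Y_R^{3/2}+\mu^3R^{-2}\big).
$$
Let the initial data range over a compact subset of $X$. Then $Y_R(t_0)\to0$
uniformly as $R\to\infty$, and hence $\sup_{[t_0,t_1]}Y_R\to0$ uniformly. Thus the
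tails of the solutions in $X$ are uniformly small. Also, for each $\ve>0$, their
$H^1$ norms on the cell at $j$ are at most $\ve|j|+C$, where $C$ depends on $\ve$,
$\omega$, the interval and the compact set.

Let $\xi$ be the difference of two of these solutions. We use \eqref{res}, and treat
the cells with $|j|\le k$ and $|j|>k$ separately. This gives
$\|\xi_t\|_*\le(c\ve k+C)\|\xi\|_*+Ce^{-k/3}$. If $c\ve(t_1-t_0)\le\frac16$, then
$$
\|\xi(t)\|_*\le Ce^{k/6}\big(\|\xi(t_0)\|_*+e^{-k/3}\big)\quad\mbox{for all } k\ge1 .
$$
This proves uniqueness and, with the estimate on the tails, continuous dependence
in $X$. It also shows that solutions whose data lie in $H^1(Q)$ and converge in $X$
form a Cauchy sequence in $C([t_0,t_1];X)$, which proves existence.
\end{proof}

Let $\Phi(t,\omega,u_0)$ be the value at time $t$ of the solution along $\omega$ with
$u(0)=u_0$. For $u_0\in H^1(Q)$ it is continuous in $\omega$, by \eqref{int}. Hence it
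is measurable in $\omega$ for all $u_0\in X$, and $\Phi$ is a continuous random
dynamical system on $X$.

We now state the radiation condition. For $U\ge0$, the inflow in excess of $U$ is
$$
\beta_U(u,r)=\sup_{\mathcal I}\int_{\mathcal I}\big(-\sgn(x)\av u-U\big)\,dx,
$$
where $\mathcal I$ runs over the subintervals of $[0,r]$ and of $[-r,0]$. Let
$\D_U$ be the collection of families $B$ such that, for a.e.\ $\omega$,
\be\label{DU}
\limsup_{t\to\infty}\ \sup_{r\ge t}\ \sup_{u\in B(\theta_{-t}\omega)}
\frac{\|u\|^2_{H^1(Q_r)}}r<\infty,\qquad
\lim_{t\to\infty}\ \sup_{r\ge t}\ \sup_{u\in B(\theta_{-t}\omega)}\frac{\beta_U(u,r)}r=0 .
\ee
For a constant $a$ with $|a|\le U$, the collection $\D_U$ contains all sets
$\{u:\|u-a\|^2_{H^1(Q)}\le\rho(\omega)\}$ with $\rho(\theta_{-t}\omega)=o(t)$. These
are the finite energy data for the flux $au+\frac12u^2$. Every bounded subset of
$H^1_b$ belongs to $\D_U$ for large $U$. Some restriction on the inflow is necessary,
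because every constant is an equilibrium when $g=h=0$.

\section{Uniform estimates}

In this section we estimate solutions on boxes which end at time zero. We assume
\eqref{gh} and fix $\omega\in\Omega$. For a solution on $[-\tau,0]$, put
$$
\E(\tau,R)=\sup_{-\tau\le t\le0}\int_{-R}^R(m^2+G^2)\,dx+\int_{-\tau}^0\int_{-R}^RG^2\,dx\,dt .
$$
For $R\ge1$, we have $\|v(t)\|^2_{H^1(Q_R)}\le c\E(\tau,R)$ on $[-\tau,0]$. By \eqref{laws}, there
is a Lipschitz function $S$ on the box $[-\tau,0]\times[-R,R]$, unique up to a
constant, with
\be\label{S}
S_x=m,\qquad S_t=-P+\Gamma,\qquad\Gamma(t,x)=-\int_x^R\av f\,dy .
\ee
By \eqref{gam}, we have $|\Gamma|\le c\mu$, and $|\Gamma|\le c\mu(1+x)^{-\sigma/2}$ for $x\ge0$.

The following case of Proposition \ref{trunc} will be used three times. Let $\phi$ be
Lipschitz with constant $L$ on a rectangle in the box, with initial time $t_0$.
Suppose that $\zeta=(\phi-S)_+$ vanishes on the lateral sides of the rectangle, and
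extend it by zero. By \eqref{const} and \eqref{S}, conditions \eqref{hyp} hold with
$w=m$ and with $c_L(b+\mu)$ in place of $b$. Therefore
\be\label{cacc}
\iint_{\zeta>0}n^q\le c_L\iint_{\zeta>0}(\mu^4+b^q+\zeta s)+c\int(\zeta E)(t_0,x)\,dx .
\ee

\begin{lem}\label{basic}
Let $K\ge1$, $R\ge\max\{\sqrt K\tau,r_0(\omega)\}$ and $\E(\tau,R)\le KR$. Then on the box,
\be\label{hol}
|S(t,x)-S(t',y)|\le(KR|x-y|)^{1/2}+c(KR)^{2/3}|t-t'|^{1/3},
\ee
\be\label{err}
\iint(b+b^q)\le c(KR)^{q/2}.
\ee
For $0<\tau'\le\tau$ and $|x|\le R-2$,
\be\label{inp}
\int_{-\tau'}^0\int_{x-1}^{x+1}s\le c\gamma(x)
\Big(\big(S(-\tau',x)-S(0,x)\big)_++\int_{-\tau'}^0\mu^2dt+\sqrt{KR}\Big).
\ee
For $0<\tau'\le\tau$ and $1\le r\le R/4$,
\be\label{conv}
\E(\tau',r)\le c\sup_{-\tau'\le t\le0}\int_{-3r}^{3r}E
+c\int_{-\tau'}^0\int_{-3r}^{3r}\av{|\nabla v|^2}+ce^{-r/4}KR .
\ee
\end{lem}

\begin{proof}
For $t=t'$, \eqref{hol} is the Cauchy-Schwarz inequality. For $x=y$, average $S$ over
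an interval of length $\lambda\le R$ containing $x$. Since
$|S_t|\le c(m^2+G^2+\mu^2)$, we get from \eqref{mu} that
$$
|S(t,x)-S(t',x)|\le2(KR\lambda)^{1/2}+cKR|t-t'|/\lambda+c(R|t-t'|)^{1/2}.
$$
The choice $\lambda=(KR)^{1/3}|t-t'|^{2/3}$ proves \eqref{hol}.

Since $|G_x|\le G/8$, we have $G^2\le cKR$ on the box, and so
$\iint G^q\le c(KR)^{q/2}$. Also $\iint G\le cK^{1/2}R^{3/2}$ and
$\iint\mu^4\gamma\le cR$. This proves \eqref{err}.

Let $\chi$ be a cutoff equal to one on $[x-1,x+1]$ and supported in $[x-2,x+2]$. By \eqref{S},
$$
\tfrac12\av{v^2}=-S_t+\Gamma+m_{xt}+\nu m_x+\av{Z\cdot\mathbf e}.
$$
Multiply by $\chi^2$, integrate, and move the $x$-derivatives to $\chi^2$. The terms
with $S_t$ and $m_{xt}$ give at most $c(S(-\tau',x)-S(0,x))_++c\sqrt{KR}$. Since
$|m|+|\av{Z\cdot\mathbf e}|\le c(1+\av{v^2}^{1/2})$, the other terms give at most
$\frac14\iint\chi^2\av{v^2}+c\int\mu\,dt$. This proves \eqref{inp}.

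Finally, split the integral which defines $G^2$ at $|y|=2r$. This gives
$$
\int_{-r}^rG^2\le8\int_{-3r}^{3r}\av{|\nabla v|^2}+4e^{-r/4}\big(G(t,2r)^2+G(t,-2r)^2\big).
$$
The last bracket is at most $c\int_{-R}^RG^2$, and \eqref{conv} follows.
\end{proof}

The right-hand side of \eqref{err} is $o(R^2)$ because $q<4$. This is what makes
dispersion negligible at large scales. We first treat the scales which are at least
as large as the length of the time interval.

\begin{lem}\label{base}
For every $K\ge1$ there are a deterministic $K'\ge1$ and $r_1=r_1(\omega,K)$ with the
following property. Let $T>0$ and $\bar r=\max\{T,r_1\}$. If
$\|v(-T)\|^2_{H^1(Q_r)}\le Kr$ for all $r\ge\bar r$, then $\E(T,r)\le K'r$ for all
$r\ge\bar r$.
\end{lem}

\begin{proof}
By cutting off $v(-T)$, replacing $K$ by $3K$ and using Lemma \ref{wp}, we may assume
that $v(-T)\in H^1(Q)$. Let $K_1\ge1$ be a constant to be chosen. Then
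$\E(T,R)\le K_1R$ for all sufficiently large $R$. Suppose that this inequality holds
for some $R\ge8K_1^2\bar r$. We will show that it holds for $R/8$. The constants $c_K$
below do not depend on $K_1$, provided that $r_1\ge r_0$ is large in terms of $K_1$.

Normalize $S(-T,0)=0$. The assumption gives $|S(-T,x)|\le c_KR$, and then
\eqref{hol} gives $|S|\le LR$ on the box, with $L=c_K$. Summing \eqref{inp} over
integers $x$, we find that $\iint_{|x|\le3R/4}s\le c_KR$. Take a cutoff $\chi$ equal to one on
$[-\frac12,\frac12]$ and supported in $[-\frac34,\frac34]$. Apply \eqref{cacc} with
$\phi=(2L+1)R\chi(x/R)-LR$. By \eqref{mu} and \eqref{err},
$$
\int_{-T}^0\int_{-R/2}^{R/2}n^q\le c_K\big(R^2+(K_1R)^{q/2}\big)\le c_KR^2 .
$$
Next, test the energy inequality in \eqref{laws} with a cutoff in $x$ equal to one for
$|x|\le3R/8$ and supported in $|x|\le R/2$. Since $|J|\le cn^3$, the initial energy,
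the flux and the source each contribute at most $c_KR$. By \eqref{conv}, we get
$\E(T,R/8)\le c_KR$. We choose $K_1\ge8c_K$, and the inequality passes from $R$ to $R/8$.

It follows that $\E(T,R)\le K_1R$ for all $R\ge K_1^2\bar r$, and we can take $K'=K_1^3$.
\end{proof}

The next two lemmas pass from one scale to a smaller one. Both assume that
\be\label{box}
K\ge1,\qquad M=M_0K^2,\qquad R=M\tau,\qquad\E(\tau,R)\le KR,
\ee
where $M_0$ is a deterministic constant fixed below. Until the end of the proof of
Lemma \ref{energy}, the constants $C$ depend on $K$ and the equation, and
``$\tau$ large'' refers to a threshold which depends in addition only on $\omega$.

In the proofs we divide $t$, $x$ and $S$ by $\tau$, multiply $s$ and $\av f$ by $\tau$,
and keep the names of all functions. The box becomes $[-1,0]\times[-M,M]$. The
relations $m_t+P_x=\av f$, $E_t+J_x\le s$, $S_x=m$, $S_t=-P+\Gamma$, \eqref{const} and
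\eqref{cacc} are unchanged. For large $\tau$ we have $\int_{-1}^0\mu^4\le c$, and
\eqref{hol} becomes
\be\label{hol2}
|S(t,x)-S(t',y)|\le(KM|x-y|)^{1/2}+c(KM)^{2/3}|t-t'|^{1/3}.
\ee
We fix $M_0\ge8$ so large that, for every $K\ge1$, the constant in \eqref{hol2} and
the resulting bound on the oscillation over the box satisfy
\be\label{M0}
c(KM)^{2/3}\le\frac M4,\qquad\osc S+1<\frac14\Big(\frac M2-2\Big)^2 .
\ee
Put
$$
\kappa_0=\min\Big\{\frac{4-q}2,\frac\sigma4\Big\},\qquad\kappa=\frac{\kappa_0}{700},
\qquad\ve=\tau^{-\kappa_0},\qquad\eta=\ve^{1/100}.
$$
By \eqref{gam}, \eqref{err} and \eqref{inp}, we have $\iint n^2\le C$ and
\be\label{small}
\iint(b+b^q)\le C\ve,\qquad\iint_{\tau^{-1/2}\le|x|\le M-1}s\le C\ve,\qquad
|\Gamma|\le c\mu\ve\ \mbox{ for } x\ge\tau^{-1/2}.
\ee

One half of the Hopf-Lax formula is now easy. For large $\tau$, $-1\le t'<t\le0$ and
$x,\xi\in[0,M-1]$,
\be\label{sub}
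S(t,x)\le S(t',\xi)+\frac{(x-\xi)^2}{2(t-t')}+\eta .
\ee
Indeed, with $p=(x-\xi)/(t-t')$ we have $S_t+pS_x\le\frac12p^2+cbn+|\Gamma|$. Let
$\lambda=\ve^{1/3}$. Integrate along the segment from $(t',\xi)$ to $(t,x)$ shifted
to the right by an amount in $[\lambda,2\lambda]$, and average over the shift. Since
$\iint bn\le C\ve^{1/2}$, the total error is at most
$C(\lambda^{1/2}+\ve^{1/2}/\lambda+\ve)\le\eta$. If we only assume $|x|,|\xi|\le M-1$,
then the bound $|\Gamma|\le c\mu$ gives \eqref{sub} with $c$ in place of $\eta$.

\begin{lem}\label{inflow}
Assume \eqref{box} with $\tau$ large, and let $U,\alpha\ge0$. If
$\beta_U(v(-\tau),R)\le\alpha\tau$, then
$$
\beta_{U+2\sqrt\alpha}(v(t),R/2)\le\tau^{1-\kappa}\quad\mbox{for } -\tau/2\le t\le0 .
$$
\end{lem}

\begin{proof}
The reflection $(x,u)\mapsto(-x,-u)$ preserves the form of the problem, so it is enough
to consider intervals in $x\ge0$. In the rescaled variables, fix $t\in[-\frac12,0]$
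and $y\in[0,M/2]$, and put
$$
\phi(t',\xi)=-\frac{(\xi-y)^2}{2(t-t'+\eta)}-\eta t' .
$$
Then $\phi_{t'}+\frac12\phi_\xi^2=-\eta$. Let $\phi-S$ attain its maximum $A$ over
$[-1,t]\times[0,M-1]$ at $(t_0,\xi_0)$, and let $l=t-t_0+\eta\le2$. Comparison with
the point $(t,y)$ gives
\be\label{sup}
S(t,y)\ge S(t_0,\xi_0)+\frac{(\xi_0-y)^2}{2l}-\eta .
\ee
By \eqref{M0}, this forces $\xi_0\le M-2$. We claim that
\be\label{claim}
t_0\le-1+\eta\quad\mbox{or}\quad\xi_0\le\eta .
\ee

Suppose not. Let $\rho=\eta^5$. On the half-disc of radius $\rho$ about
$(t_0,\xi_0)$ with $t'\le t_0$, define
$$
\zeta=\big(\phi-S-A+\rho^2-(t'-t_0)^2-(\xi-\xi_0)^2\big)_+ .
$$
This function is at most $\rho^2$ and vanishes on the half-circle. Extend it by zero
to $[t_0-\rho,t_0]\times\R$. The set $O=\{\zeta>0\}$ lies in the region
$\tau^{-1/2}\le\xi\le M-1$, where \eqref{small} applies. Since
$\zeta(t_0,\xi_0)=\eta^{10}$ and $|\nabla\phi|\le C\eta^{-2}$, \eqref{hol2} shows that
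$O$ contains a half-disc of radius $\eta^{30}/C$. Thus
\be\label{O}
|O|\ge\eta^{60}/C .
\ee

Let $p=\phi_\xi(t_0,\xi_0)$, so that $|p|\le M/\eta$ and $|\phi_\xi-p|\le C\eta^3$ on
$O$. We pass to the frame moving with velocity $p$, in which the time derivative is
$\partial=\partial_{t'}+p\partial_\xi$. Put
$$
w=m-p,\qquad\tilde E=E-pm+\tfrac12p^2\ge0,\qquad\tilde J=J-pP+\tfrac16p^3-p\tilde E .
$$
Then $\partial\tilde E+\tilde J_\xi\le s-p\av f\le(1+|p|)s$, and
$$
\tilde E-\tfrac12w^2=E-\tfrac12m^2,\qquad
\tilde J-\tfrac13w^3=(J-\tfrac13m^3)-p(P-\tfrac12m^2)-p(E-\tfrac12m^2).
$$
Let $\tilde b=C(\eta^{-2}b+\mu\ve+\eta^3)$ and $\tilde n=1+|w|+\tilde b$, with $C$
large. Note that $n\le(1+M/\eta)\tilde n$ and
$\partial\phi=\frac12p^2-\frac12(\phi_\xi-p)^2-\eta$. By \eqref{const} and
\eqref{small}, we have on $O$
\be\label{rel}
|\zeta_\xi+w|\le\tilde b,\quad|\partial\zeta-\tfrac12w^2+\eta|\le\tilde b\tilde n,\quad
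|\tilde E-\tfrac12w^2|\le\tilde b\tilde n,\quad|\tilde J-\tfrac13w^3|\le\tilde b\tilde n^2 .
\ee
So Proposition \ref{trunc} applies in the moving frame. With \eqref{small}, it gives
\be\label{up}
\iint_O\big(\Theta(w)+\tilde b+\tilde b^q\big)\le C\big(\eta^{-8}\ve+\eta^3|O|\big).
\ee
On the other hand, $\iint_O\partial\zeta=\int\zeta(t_0,\xi)\,d\xi\ge0$. From
\eqref{rel} and the inequality $w^2\le\frac12\eta+\Theta(w)/\eta$, we deduce that
$$
\eta|O|\le\iint_O\big(\tfrac12w^2+\tilde b\tilde n\big)
\le\frac\eta2|O|+\frac C\eta\iint_O\big(\Theta(w)+\tilde b+\tilde b^q\big).
$$
Together with \eqref{up}, this gives $|O|\le C\eta^{-10}\ve=C\eta^{90}$ for large
$\tau$. This contradicts \eqref{O} and proves \eqref{claim}.

Let $\eta_1=C\eta^{1/3}$ with $C$ large. For all $x,\xi\in[0,M-1]$,
\be\label{sub2}
S(t,x)\le S(t_0,\xi)+\frac{(x-\xi)^2}{2l}+\eta_1 .
\ee
If $t_0\ge-1+\eta$, this follows from \eqref{sub} with $t'=t_0-\eta$ and from
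\eqref{hol2}. Otherwise we use \eqref{sub} with $t'=t_0$. Then $t-t_0\ge\frac14$, and
replacing $t-t_0$ by $l$ costs $C\eta$. By \eqref{sup} and \eqref{sub2}, for $0\le x\le y$,
\be\label{diff}
S(t,x)-S(t,y)\le\frac{(x-\xi_0)^2-(y-\xi_0)^2}{2l}+2\eta_1
=(y-x)\frac{\xi_0-y}l+\frac{(y-x)^2}{2l}+2\eta_1 .
\ee

If $\xi_0\le\eta$, the right-hand side is at most $2\eta_1$ when $x\ge\eta$. By
\eqref{hol2}, we get $S(t,x)-S(t,y)\le3\eta_1$ for all $0\le x\le y$.

If $t_0\le-1+\eta$, then $l\ge\frac12$. Suppose that $\xi_0>\xi_1:=y+Ul$. The
hypothesis and \eqref{hol2} give
$S(t_0,\xi_1)\le S(t_0,\xi_0)+U(\xi_0-\xi_1)+\alpha+\eta_1$. Combine this with
\eqref{sup}, and with \eqref{sub2} for $x=y$ and $\xi=\xi_1$. We obtain
$$
\frac{(\xi_0-\xi_1)^2}{2l}=\frac{(\xi_0-y)^2}{2l}-U(\xi_0-\xi_1)-\frac{U^2l}2\le\alpha+3\eta_1 .
$$
Hence $(\xi_0-y)/l\le U+2\sqrt\alpha+4\sqrt{\eta_1}$, and this is also true if $\xi_0\le\xi_1$.

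In both cases of \eqref{claim}, we have shown that for $0\le x\le y\le M/2$,
$$
S(t,x)-S(t,y)\le(y-x)\big(U+2\sqrt\alpha+4\sqrt{\eta_1}+(y-x)\big)+3\eta_1 .
$$
Divide an arbitrary interval $[x,y]\subset[0,M/2]$ into at most $C/\sqrt{\eta_1}$ pieces of
length at most $\sqrt{\eta_1}$, and add the inequalities for the pieces. The result is
$$
S(t,x)-S(t,y)\le(U+2\sqrt\alpha)(y-x)+C\eta^{1/6}.
$$
Since $C\eta^{1/6}\le\tau^{-\kappa}$ for large $\tau$, the proof is complete.
\end{proof}

We now show that a bound on the inflow gives an energy bound which does not depend on $K$.

\begin{lem}\label{energy}
For every $V\ge0$ there is a deterministic $K_V\ge1$ with the following property.
Assume \eqref{box} with $\tau$ large, and let $\beta_V(v(t),R/2)\le\tau$ for
$-\tau/2\le t\le0$. Then
$$
\E(\tau/16,\tau/16)\le K_V\,\tau/16 .
$$
\end{lem}

\begin{proof}
In the rescaled variables, normalize $S(-\frac12,0)=0$ and put
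$$
\Lambda=\max\Big\{2,\ \max_{-1/2\le t\le0}\big(-S(t,0)\big)\Big\}.
$$
By \eqref{hol2} and \eqref{M0}, $\Lambda\le M/4$. The hypothesis gives
\be\label{low}
S(t,x)\ge S(t,0)-V|x|-1\quad\mbox{on } [-\tfrac12,0]\times[-\tfrac M2,\tfrac M2].
\ee
For $|x|\le2\tau^{-1/2}$ and large $\tau$, \eqref{hol2} shows that
$S(-\frac12,x)-S(0,x)\le2\Lambda$. We use \eqref{inp} for these $x$ and \eqref{small} for
the others. For large $\tau$, this gives
\be\label{src}
\int_{-1/2}^0\int_{-M/2}^{M/2}s\le c\Lambda .
\ee

On the rectangle in \eqref{low}, let $\zeta=(-1-(V+1)|x|-S)_+$. By \eqref{low}, it
vanishes at $t=-\frac12$, and $\zeta\le(\Lambda-|x|)_+$. Hence \eqref{cacc},
\eqref{small} and \eqref{src} imply, for large $\tau$,
$$
\iint_{\zeta>0}(n^q+\mu^4)\le c_V(\Lambda+C\ve+\Lambda^2)\le c_V\Lambda^2 .
$$
On $\{\zeta>0\}$ we have $|\zeta_x|\le c_Vn$ and $|\zeta_t|\le c(n^2+\mu)$. If
$\Lambda>2$, then $\zeta$ takes the value $\Lambda-1$ at some point with $x=0$. So
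Lemma \ref{morrey} with $p=q$, on $[-\frac12,0]\times[-\sqrt\Lambda,\sqrt\Lambda]$, gives
$$
\Lambda-1\le c_V\big(\Lambda^{\frac12+\frac3{2q}}+\Lambda^{\frac3q}\big).
$$
Both exponents are less than one, because $q>3$. Therefore $\Lambda\le c_V$.

It follows that $|S|\le L$ on $[-\frac14,0]\times[-1,1]$, with $L=c_V$. The lower bound
is \eqref{low}. The upper bound is the second version of \eqref{sub}, with
$(t',\xi)=(-\frac12,0)$. Let $\chi$ be a cutoff which equals one on
$\mathcal R=[-\frac18,0]\times[-\frac12,\frac12]$ and vanishes for $t=-\frac14$ and for
$|x|=1$. Then \eqref{cacc} with $\phi=(2L+1)\chi-L$ gives $\iint_{\mathcal R}n^q\le c_V$.

Finally, test the energy inequality in \eqref{laws} with a cutoff which vanishes on
the bottom and the lateral sides of $\mathcal R$. Use $E+|J|\le cn^q$ and
\eqref{src}. In the original variables we obtain
$$
\sup_{-\tau/16\le t\le0}\int_{-\tau/4}^{\tau/4}E
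+\int_{-\tau/16}^0\int_{-\tau/4}^{\tau/4}\av{|\nabla v|^2}\le c_V\tau .
$$
The lemma follows from \eqref{conv} with $r=\tau/16$, since its last term is at most one
for large $\tau$.
\end{proof}

Iterating the last two lemmas, we reach a scale which does not depend on the solution.

\begin{lem}\label{iter}
For every $V\ge0$ there are a deterministic $C_*=C_*(V)$ and $r_*=r_*(\omega,V)\ge1$
with the following property. Assume \eqref{box} with $\tau$ large. Let
$\beta_U(v(-\tau),R)\le\alpha\tau$, where $U_0:=U+2\sqrt\alpha\le V$. Then for
$r_*\le r\le\tau/16$,
$$
\E(r,r)\le C_*r,\qquad\sup_{-r\le t\le0}\beta_{U_0}(v(t),r)\le C_*r^{1-\kappa/2}.
$$
\end{lem}

\begin{proof}
Let $K_*=K_{V+1}$ and $M_*=M_0K_*^2$. Define $\tau_j=(16M_*)^{-j}\tau$ for $j\ge0$, and
$$
\alpha_j=\tau_{j-1}^{1-\kappa}/\tau_j\le16M_*\tau_j^{-\kappa},\qquad
U_j=U_{j-1}+2\sqrt{\alpha_j}\qquad\mbox{for } j\ge1 .
$$
Summing a geometric series, we get $U_j\le U_0+c_V\tau_j^{-\kappa/2}$. Choose $r_*$
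above the thresholds of Lemmas \ref{inflow} and \ref{energy} for $K=K_*$, and such
that $c_Vr_*^{-\kappa/2}\le1$. Then $U_j\le V+1$ as long as $\tau_j\ge r_*$. For these $j$,
\be\label{ind}
\sup_{-\tau_j/2\le t\le0}\beta_{U_j}(v(t),\tau_j)\le\tau_j^{1-\kappa},\qquad
\E(\tau_j/16,\tau_j/16)\le K_*\tau_j/16 .
\ee
For $j=0$, this follows from the two lemmas with the given $K$. Suppose that it holds
for $j-1$. Since $M_*\tau_j=\tau_{j-1}/16$, condition \eqref{box} holds with $K_*$ and
$\tau_j$, and $\beta_{U_{j-1}}(v(-\tau_j),M_*\tau_j)\le\alpha_j\tau_j$. So the two lemmas
give \eqref{ind} for $j$.

Given $r$, take the largest $j$ with $\tau_j\ge16r$. Then $\tau_j\le256M_*r$, and the
result follows from \eqref{ind} and
$\beta_{U_0}(\cdot,r)\le\beta_{U_j}(\cdot,r)+r(U_j-U_0)$.
\end{proof}

We can now prove asymptotic compactness. Since $|\omega-\tilde\omega|\le1$ and
$\psi\in H^1(Q)\cap L^1(Q)$, the $H^1(Q_r)$ norms of $u$ and $v$ differ by at most $c$,
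and so do $\beta_U(u,r)$ and $\beta_U(v,r)$.

\begin{lem}\label{comp}
Let $U\ge0$, and let $C_*$ and $r_*$ correspond to $V=U+1$. Let $T_k\to\infty$, and let
$u_k$ be solutions along $\omega$ on $[-T_k,0]$ such that
\be\label{adm}
\limsup_{k\to\infty}\sup_{r\ge T_k}\frac{\|u_k(-T_k)\|^2_{H^1(Q_r)}}r<\infty,\qquad
\lim_{k\to\infty}\sup_{r\ge T_k}\frac{\beta_U(u_k(-T_k),r)}r=0 .
\ee
Then a subsequence converges in $X$, uniformly on bounded intervals, to a solution $u$
on $(-\infty,0]$ which satisfies
\be\label{star}
\E(r,r)\le C_*r,\qquad\sup_{-r\le t\le0}\beta_U(v(t),r)\le C_*r^{1-\kappa/2}
\qquad\mbox{for all } r\ge r_* .
\ee
\end{lem}

\begin{proof}
By Lemma \ref{base}, there is $K'$ such that $v_k$ satisfies $\E(T_k,r)\le K'r$ for
$r\ge T_k$ and large $k$. So Lemma \ref{iter} applies with $K=K'$, $\tau=T_k$ and
$\alpha=\alpha_k\to0$. For large $k$ and $r_*\le r\le T_k/16$, it shows that $v_k$
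satisfies the inequalities in \eqref{star}, with $2\sqrt{\alpha_k}\,r$ added to the
right-hand side of the second one. Combining the two energy bounds, we have, with $C$
independent of $k$,
\be\label{all}
\|v_k(t)\|^2_{H^1(Q_r)}\le Cr\quad\mbox{for } -T_k\le t\le0,\ \ r\ge\max\{|t|,r_*\}.
\ee
In particular $\|v_k(t)\|_X^2\le C(1+|t|)$. For $r$ as in \eqref{all}, the region
$|x|\ge r$ contributes at most $C/r$ to $\|v_k(t)\|_X^2$.

Write \eqref{ve} in the form $v_t+\nu v=\mathcal N$, where
$$
\mathcal N=(I-\De)^{-1}\big(\nu v+f+\nabla\cdot(\nu\nabla z-\tfrac12u^2\mathbf e)\big).
$$
For fixed $t\le0$ and $\lambda>0$, and for large $k$,
$$
v_k(t)=e^{-\nu\lambda}v_k(t-\lambda)+\int_{t-\lambda}^te^{-\nu(t-t')}\mathcal N_k(t')\,dt' .
$$
The embedding $H^1\subset L^4$ on a cell is compact. Hence $u\mapsto u$ and
$u\mapsto u^2$ map bounded subsets of $X$ to precompact subsets of $L^2$ with weight
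$e^{-|x|}$. By \eqref{res}, the integrals above form a precompact set for
$\|\cdot\|_*$. The first term tends to zero as $\lambda\to\infty$, uniformly in $k$. Thus
$\{v_k(t)\}$ is precompact for $\|\cdot\|_*$. By the bound on the region $|x|\ge r$, it
is precompact in $X$.

Take a subsequence which converges at every negative integer time. By Lemma \ref{wp},
it converges on bounded intervals to a solution, and \eqref{star} follows in the limit.
\end{proof}

\section{Random attractors}

In this section we construct the attractors and prove the bounds in $H^1_b$. We call a
solution $u$ on $(-\infty,0]$ \emph{$U$-outgoing} if \eqref{DU} holds with
$\{u(-t)\}$ in place of $B(\theta_{-t}\omega)$. Define
\be\label{A}
\A_U(\omega)=\{u(0):\ u \mbox{ is a $U$-outgoing solution along } \omega\}.
\ee
Applying Lemma \ref{comp} to the restrictions of a $U$-outgoing solution to the
intervals $[-k,0]$, we see that it satisfies \eqref{star}. Conversely, \eqref{star} implies
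that $u$ is $U$-outgoing.

To obtain bounds which are uniform in $x$, we move the center of the boxes. Let
$\E_{x_0}$ be defined like $\E$, with $[x_0-R,x_0+R]$ in place of $[-R,R]$. From
\eqref{gam}, Lemmas \ref{basic} and \ref{base} use only that $\gamma$ is bounded and
integrable. Hence they hold for every center, with the same constants.

\begin{lem}\label{far}
Assume \eqref{gh}. Let $K,R\ge1$, $|x_0|\ge2R$ and $\E_{x_0}(R,R)\le KR$. Then the $H^1$
norm of $u(0)$ on the cell at $x_0$ is bounded by a constant which depends only on
$\omega$, $K$ and the equation.
\end{lem}

\begin{proof}
Lemmas \ref{inflow}--\ref{iter} use the decay in \eqref{gam} only inside the box. Since
$\int_{|x-x_0|\le R}\gamma\le c(1+R)^{-\sigma/2}$, they remain valid with the same constants
when the origin is moved to $x_0$. Let $M=M_0K^2$ and $\tau=R/M$. Then \eqref{box} holds,
and the Cauchy-Schwarz inequality gives $\beta_0(v(-\tau),R)\le\alpha\tau$ with
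$\alpha=\sqrt KM$. If $R$ exceeds a threshold depending on $\omega$ and $K$, we apply Lemma
\ref{iter} with $V=2\sqrt\alpha$ and $r=r_*$. Otherwise the hypothesis itself gives the bound.
\end{proof}

\begin{thm}\label{main}
Let $\nu>0$ and assume \eqref{gh}. For every $U\ge0$, the random dynamical system $\Phi$
has a $\D_U$-random attractor in $X$. It is unique up to a null set and is given by
\eqref{A}. Moreover:

(i) $\A_U(\omega)$ is bounded in $H^1_b$ for every $\omega\in\Omega$.

(ii) For every bounded subset $B$ of $H^1_b$ and every $\omega\in\Omega$,
$$
\sup_{t\ge0}\ \sup_{u_0\in B}\|\Phi(t,\theta_{-t}\omega,u_0)\|_{H^1_b}<\infty .
$$

(iii) The Markov semigroup of \eqref{ue} has an invariant probability measure
concentrated on $H^1_b$.
\end{thm}

\begin{proof}
Lemma \ref{comp} with $u_k(-T_k)=0$ shows that $\A_U(\omega)$ is nonempty. By
\eqref{star}, any sequence of $U$-outgoing solutions satisfies \eqref{adm} with $T_k=k$.
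Hence $\A_U(\omega)$ is compact. The property of being $U$-outgoing is not affected by a
shift of time, and solutions extend uniquely forward. So $\A_U$ is invariant, and
$\A_U(\theta_{-t}\omega)$ is the set of values at time $-t$ of the $U$-outgoing solutions
along $\omega$. Thus \eqref{star} gives $\A_U\in\D_U$.

Let $B\in\D_U$, and let $\omega$ satisfy \eqref{DU}. If $T_k\to\infty$ and
$u_k(-T_k)\in B(\theta_{-T_k}\omega)$, then \eqref{adm} holds. By Lemma \ref{comp}, a
subsequence of $u_k(0)=\Phi(T_k,\theta_{-T_k}\omega,u_k(-T_k))$ converges to a point of
$\A_U(\omega)$. This proves attraction.

The pairs $(\omega,u)$ such that $u$ is a $U$-outgoing solution along $\omega$ form a Borel
subset of $\Omega\times C((-\infty,0];X)$. For an open set $O\subset X$, the set
$\{\omega:\A_U(\omega)\cap O\ne\emptyset\}$ is therefore the projection of a Borel set. It
is analytic, and hence measurable for the completion. So $\A_U$ is a $\D_U$-random
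attractor. Two such attractors are compact and invariant and attract each other, so they
coincide a.e.

(i) For $|x_0|\le2r_*$, the bound on the cell at $x_0$ follows from \eqref{star}. For the
other $x_0$, take $R=|x_0|/2$. Then $\E_{x_0}(R,R)\le\E(3R,3R)\le3C_*R$, and Lemma
\ref{far} applies.

(ii) Consider the solutions on $[-T,0]$ with $u(-T)\in B$. Here $C$ and $K'$ do not depend
on $T$, $x_0$ or the solution. By Lemma \ref{base},
\be\label{cen}
\E_{x_0}(T,r)\le K'r\quad\mbox{for all } x_0\in\R,\ \ r\ge\max\{T,r_1\}.
\ee
This gives the bound for $T$ in any bounded interval, so let $T$ be large. For some
$U'$ depending on $B$, we have $\beta_{U'}(v(-T),r)=0$ for all $r$. Lemma \ref{iter} with
$V=U'$ and \eqref{cen} give $\E(r,r)\le Cr$ for $r_*\le r\le T$. The cells with
$|x_0|\le T/2$ are now treated as in (i). For $|x_0|>T/2$, we use \eqref{cen} and Lemma
\ref{far} with $R=T/4$.

(iii) The map $t\mapsto\Phi(t,\theta_{-t}\omega,0)$ is continuous. By Lemma \ref{comp} and
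(ii), the closure of its range is a random compact subset of $X$ which is bounded in
$H^1_b$. The law of a random compact set is tight in the Hausdorff metric, and the balls
of $H^1_b$ are closed in $X$. So for every $\ve>0$, this closure lies with probability
at least $1-\ve$ in a deterministic set which is compact in $X$ and bounded in $H^1_b$.
Since $\theta_t$ preserves $\PP$, the law of $\Phi(t,\cdot,0)$ gives this set mass at least
$1-\ve$ for every $t\ge0$. The semigroup is Feller by Lemma \ref{wp}, and the
Krylov-Bogoliubov argument completes the proof.
\end{proof}

If $g$ and $h$ depend on $x$ only, the functions of $x$ form a closed invariant subspace
of $X$, and the proof applies to this subspace without change. Thus the theorem holds on
the real line, where $H^1_b\subset L^\infty$. In particular, for $h=0$, every solution of
$$
u_t-u_{xxt}-\nu u_{xx}+u_x+uu_x=g(x),\qquad u(0)\in H^1_b,
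$$
is bounded on $[0,\infty)\times\R$.

We end by showing that the tails of solutions on the attractor are in general not small.

\begin{prop}\label{tails}
Assume \eqref{gh} and $\int_Qg\ne0$. For a.e.\ $\omega$, every $U$-outgoing solution and
every constant $a$ satisfy
$$
\liminf_{r\to\infty}\frac1{r^2}\int_{-r}^0\int_{Q_r}(u-a)^2>0 .
$$
\end{prop}

\begin{proof}
Suppose that this quantity tends to zero along a sequence $r\to\infty$. On
$[-r,0]\times[-r/2,r/2]$, \eqref{star} gives $\iint b^2=O(r)$ and $\iint n^2=O(r^2)$. By
\eqref{const}, it follows that $\iint(|m-a|+|P-\frac12a^2|)=o(r^2)$. Take
$\chi\in C_0^\infty((-1,0)\times(-\frac12,\frac12))$ with $\int\chi(t,0)\,dt=1$, and test
$m_t+P_x=\av f$ with $\chi(t/r,x/r)$. The left-hand side is $o(r)$. On the right-hand side,
$g$ contributes $r\int_Qg+o(r)$. Since $\tilde\omega(t)=o(|t|)$ a.s., an integration by parts
in $t$ shows that $\tilde\omega'h$ contributes $o(r)$. This is a contradiction.
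\end{proof}

\end{document}
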